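# Counting heads: a short proof of sharp noisy binary search with monotonic probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gretta and Price showed that noisy binary search over coins with sorted biases can be solved at the rate given by channel capacity. We give a short, self-contained proof. Run classical probabilistic bisection once, count the heads, and output the query point whose rank is a fixed affine function of that count. The analysis uses two identities, Jensen's inequality and the Azuma–Hoeffding inequality. It also improves the lower-order term from $\log^{2/3}n\,\log^{1/3}(1/\delta)$ to $\sqrt{\log n\,\log(1/\delta)}$.

## 1. Introduction

We have $n\ge2$ coins with unknown head probabilities $p_1\le\dots\le p_n$, and may flip them adaptively. Given a target $\tau$ and a tolerance $\varepsilon$, put
$$a=\tau-\varepsilon,\qquad b=\tau+\varepsilon .$$
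An index $i\in\{1,\dots,n-1\}$ is *good* if $[p_i,p_{i+1}]$ meets $(a,b)$, that is, if $p_i<b$ and $p_{i+1}>a$. The task is to find a good index. We assume that one exists, as the task requires.

Let $H$ be the binary entropy in nats, and define
$$I(q)=H\big((1-q)a+qb\big)-(1-q)H(a)-qH(b),\qquad C=\max_{0\le q\le1}I(q).$$
Thus $C$ is the capacity of the channel whose two inputs produce heads with probabilities $a$ and $b$. In bits, the capacity is $C_{\tau,\varepsilon}=C/\ln2$.

### Previous results

Karp and Kleinberg [KK07] introduced the problem. They showed that $\Theta(\varepsilon^{-2}\log n)$ flips are necessary and sufficient for constant $\tau$ and constant failure probability. Gretta and Price [GP24, Theorem 1.1] achieved failure probability $\delta$ with
$$\frac1{C_{\tau,\varepsilon}}\Big(\log_2 n+O\big(\log^{2/3}n\,\log^{1/3}\tfrac1\delta+\log\tfrac1\delta\big)\Big)\tag{GP}$$
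flips, and the leading constant is optimal. I know of no later improvement of this bound or simplification of its proof.

The fixed-noise case $p_i\in\{\frac12\pm\varepsilon\}$ goes back to Burnashev and Zigangirov [BZ74]. For that special case, Dereniowski, Łukasiewicz and Uznański [DŁU25] obtained the smaller lower-order term $O(\sqrt{\log n\log(1/\delta)}+\log(1/\delta))$.

### What is new

**Theorem 1.** *Let $0<\tau<1$ be a constant, $0<\varepsilon<\min(\tau,1-\tau)/2$ and $0<\delta<1/2$. On every instance, the deterministic algorithm of Section 2 finds a good index with probability at least $1-\delta$, using at most*
$$\frac1{C_{\tau,\varepsilon}}\Big(\log_2 n+O\Big(\sqrt{\log n\,\log\tfrac1\delta}+\log\tfrac1\delta\Big)\Big)$$
*flips.*

Since $\sqrt{xy}\le x^{2/3}y^{1/3}+y$ for $x,y\ge0$, this gives (GP) under the same hypotheses. The guarantee is obtained with a simpler algorithm, rather than by reanalysing theirs. Section 4 shows that the implied constant can also be made independent of $\tau$.

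The proof in [GP24] has three parts.

1. A potential function and Freedman's inequality show that a Bayesian learner spends a small fraction of its time at good indices. This needs a case analysis of what the learner can lose at a good index.
2. The learner's queries are reduced to a shortlist, which is searched recursively.
3. The remaining candidates are tested by estimating biases. To leave room for this test, the learner must run at a smaller tolerance, which needs a continuity estimate for the capacity. Balancing these two costs produces the exponent $2/3$.

We keep the Bayesian learner and replace all three parts by an output rule that uses no further flips. The proof needs no estimate of the learner's behaviour on coins with bias in $(a,b)$.

The sampling rule is Horstein's probabilistic bisection [Hor63], run at the capacity-achieving quantile as in [SF11, GP24]. The idea of looking for the answer among the order statistics of the queries appears in [KK07, GP24]. The new ingredients are the choice of the rank from the number of heads, and Lemma 2 below.

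## 2. The algorithm

Let $q$ maximise $I$. Since $I(0)=I(1)=0<I(1/2)$, we have $0<q<1$ and $I'(q)=0$. Put $m=(1-q)a+qb$, and write $P_p(1)=p$ and $P_p(0)=1-p$. The number of flips $T$ is fixed in (5) below.

> **Sample.** Start with the weight function $w\equiv1$ on the real interval $[0,n]$. For $t=1,\dots,T$:
>
> - Let $x_t\in(0,n)$ be the point with $\int_0^{x_t}w=qn$.
> - Flip coin $\lceil x_t\rceil$. Set $y_t=1$ for heads and $y_t=0$ for tails.
> - Multiply $w(x)$ by $P_b(y_t)/P_m(y_t)$ for $x<x_t$, and by $P_a(y_t)/P_m(y_t)$ for $x\ge x_t$.
>
> **Answer.** Compute
> $$k=\frac{bT-\sum_t y_t}{b-a}.$$
> Let $\hat x$ be the $\lceil k\rceil$-th smallest of $x_1,\dots,x_T$, counted with multiplicity. Take $\hat x=0$ if $k\le0$, and $\hat x=n$ if $k>T$. Output an element of $\{1,\dots,n-1\}$ nearest to $\hat x$.

Since $qP_b+(1-q)P_a=P_m$, every update preserves $\int_0^n w=n$. The function $w$ stays positive, so $x_t$ is well defined. It is a step function with at most $T+1$ pieces, so it is easy to maintain.

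To motivate $k$, suppose that every coin had bias $a$ or $b$. Making $k$ flips of bias $a$ and $T-k$ flips of bias $b$ gives $ak+b(T-k)$ heads on average, and our $k$ matches this to the observed count. So $k$ estimates how many queries fell to the left of the crossing point. We now show that the same rule works for all sorted biases.

## 3. Proof of Theorem 1

From now on, $w$ is the final weight function. For $x\in[0,n]$ define
$$U(x)=\sum_{t:\,x_t>x}(b-y_t),\qquad V(x)=\sum_{t:\,x_t\le x}(y_t-a).$$
A large $U(x)$ is evidence that some coin to the right of $x$ has bias below $b$. A large $V(x)$ is evidence that some coin to the left of $x$ has bias above $a$.

### Step 1. Two identities

The first identity is immediate. With $N(x)=\#\{t:x_t\le x\}$,
$$U(x)-V(x)=\sum_{t=1}^T(b-y_t)-(b-a)N(x)=(b-a)\big(k-N(x)\big).\tag{1}$$

The second uses a standard property of capacity, which we verify. The binary relative entropy is $D(p\|m)=H(m)+(p-m)H'(m)-H(p)$. Hence
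$$C=I(q)=(1-q)D(a\|m)+qD(b\|m),\qquad 0=I'(q)=D(b\|m)-D(a\|m),$$
and so $D(a\|m)=D(b\|m)=C$.

Write $\operatorname{logit}p=\ln\frac p{1-p}$. The expression
$$\ln\frac{P_p(y)}{P_m(y)}=y\ln\frac pm+(1-y)\ln\frac{1-p}{1-m}$$
is affine in $y$, with slope $\operatorname{logit}p-\operatorname{logit}m$ and value $D(p\|m)$ at $y=p$. Therefore
$$\ln\frac{P_b(y)}{P_m(y)}=C-\alpha(b-y),\qquad \ln\frac{P_a(y)}{P_m(y)}=C-\beta(y-a),$$
where $\alpha=\operatorname{logit}b-\operatorname{logit}m>0$ and $\beta=\operatorname{logit}m-\operatorname{logit}a>0$. Summing over the $T$ updates gives
$$\alpha U(x)+\beta V(x)=CT-\ln w(x).\tag{2}$$

### Step 2. A deterministic lemma

Put
$$\lambda=\alpha+\beta=\operatorname{logit}b-\operatorname{logit}a,\qquad L=\ln(2n),\qquad s=\frac{CT-L}{\lambda}.$$
Our choice of $T$ will make $s>0$.

**Lemma 2.** *Let $J\subseteq[0,n]$ be an open interval of length $1/2$. For every sequence of outcomes:*

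- *if $J$ lies to the left of $\hat x$, the average of $U$ over $J$ is at least $s$;*
- *if $J$ lies to the right of $\hat x$, the average of $V$ over $J$ is at least $s$.*

*Proof.* If $x<\hat x$ then $N(x)<k$, so $U(x)\ge V(x)$ by (1). Then (2) gives $\lambda U(x)\ge CT-\ln w(x)$. Likewise, if $x>\hat x$ then $N(x)\ge k$, so $V(x)\ge U(x)$ and $\lambda V(x)\ge CT-\ln w(x)$.

Average the relevant inequality over $J$. By Jensen's inequality, the average of $\ln w$ is
$$2\int_J\ln w\le\ln\Big(2\int_J w\Big)\le\ln(2n)=L.\qquad\square$$

### Step 3. The error probability

We use the Azuma–Hoeffding inequality [Hoe63, Azu67] in the following form. Let $Z_1,\dots,Z_T$ be an adapted sequence. Suppose that, conditionally on the past, each $Z_t$ has mean at most $0$ and lies in an interval of length $1$. Then $\Pr[\sum_tZ_t\ge s]\le e^{-2s^2/T}$ for $s\ge0$.

By monotonicity, the good indices form a range $\{\ell,\dots,r\}$.

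*The output is too large.* An output above $r$ is possible only if $r\le n-2$. In that case $r+1$ is not good although $p_{r+2}\ge p_{r+1}>a$, so $p_{r+1}\ge b$. An output above $r$ forces $\hat x\ge r+\frac12$. Lemma 2, applied to the fixed interval $J=(r,r+\frac12)$, then gives
$$\sum_{t=1}^T\theta_t\,(b-y_t)\ge s,\tag{3}$$
where $\theta_t\in[0,1]$ is the fraction of $J$ lying to the left of $x_t$.

The number $\theta_t$ is determined before flip $t$. If $\theta_t>0$ then $x_t>r$, so the coin flipped has bias at least $p_{r+1}\ge b$. Thus each summand has conditional mean at most $0$ and lies in $[b-1,b]$. So the event (3) has probability at most $e^{-2s^2/T}$.

*The output is too small.* This is the mirror image. An output below $\ell$ is possible only if $\ell\ge2$, in which case $p_\ell\le a$. It forces $\hat x\le\ell-\frac12$. Lemma 2 with $J=(\ell-\frac12,\ell)$ then gives $\sum_t\theta'_t(y_t-a)\ge s$, where $\theta'_t$ is the fraction of $J$ lying to the right of $x_t$. If $\theta'_t>0$ then $x_t<\ell$, so the coin flipped has bias at most $a$. The same tail bound applies.

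Together, the two cases give
$$\Pr[\text{the output is not good}]\le2\exp\Big(-\frac{2(CT-L)^2}{\lambda^2T}\Big).\tag{4}$$

### Step 4. The number of flips

Take
$$K=\frac{\lambda^2}{2C}\ln\frac2\delta,\qquad T=\Big\lceil\frac{L+\sqrt{KL}+K}{C}\Big\rceil.\tag{5}$$
Then $g=CT-L\ge K+\sqrt{KL}$, so $g(g-K)\ge KL$. This says that $g^2\ge K(g+L)=KCT$, so the right side of (4) is at most $\delta$.

It remains to bound $K$. Since $H''\le-4$, we have $C\ge I(1/2)\ge2\varepsilon^2$. The hypothesis on $\varepsilon$ gives $p(1-p)\ge\tau(1-\tau)/2$ on $[a,b]$, so
$$\lambda=\int_a^b\frac{dp}{p(1-p)}\le\frac{4\varepsilon}{\tau(1-\tau)}.\tag{6}$$
Hence $K=O(\log\frac1\delta)$ for constant $\tau$, uniformly in $\varepsilon$. Finally, $L=\ln n+\ln2$ and $C\le\ln2<\ln\frac1\delta$. So (5) gives
$$T\le\frac1C\Big(\ln n+O\Big(\sqrt{\log n\,\log\tfrac1\delta}+\log\tfrac1\delta\Big)\Big).$$
Substituting $C=C_{\tau,\varepsilon}\ln2$ proves Theorem 1. $\blacksquare$

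## 4. Complements

Nothing in this section is needed for Theorem 1.

### Constants independent of the target

**Proposition 3.** *For all $0<\tau<1$, $0<\varepsilon\le\min(\tau,1-\tau)/2$ and $0<\delta<1$, the algorithm fails with probability at most $\delta$ when $T$ is defined by (5) with $K=144\ln(2/\delta)$.*

*Proof.* We keep track of the variance in the tail bound. Let $\sigma^2=\max_{p\in[a,b]}p(1-p)$.

For a flip $y$ of bias $b$, let $\psi(u)=\ln\mathbb E\,e^{u(b-y)}$. Then $\psi(0)=\psi'(0)=0$, and $\psi''(u)=p(1-p)$ where $\operatorname{logit}p=\operatorname{logit}b-u$. For $0\le u\le\lambda$ this $p$ lies in $[a,b]$, so $\psi(u)\le\sigma^2u^2/2$. Raising the bias only lowers $\mathbb E\,e^{u(b-y)}$. Hence each summand $Z_t$ of (3) satisfies
$$\mathbb E[e^{uZ_t}\mid\text{past}]\le e^{\sigma^2u^2/2}\qquad(0\le u\le\lambda).$$
The same holds in the mirror case, by exchanging heads and tails.

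Take $u=s/(\sigma^2T)\le C/(\sigma^2\lambda)$. This is at most $\lambda$, because
$$C\le D(b\|m)+D(m\|b)=\alpha(b-m)\le\lambda(b-a)\le\sigma^2\lambda^2,$$
where the last step uses the integral in (6). Markov's inequality for $e^{u\sum_t Z_t}$ now bounds each of the two error probabilities by $e^{-s^2/(2\sigma^2T)}$. As in Step 4, any $K\ge(2\sigma^2\lambda^2/C)\ln(2/\delta)$ suffices.

Since $H''\le-1/\sigma^2$ on $[a,b]$, we have $C\ge I(1/2)\ge\varepsilon^2/(2\sigma^2)$. Also $\sigma^2\le\frac32\tau(1-\tau)$. Together with (6), these give
$$\frac{2\sigma^2\lambda^2}{C}\le\frac{64\,\sigma^4}{\tau^2(1-\tau)^2}\le144.\qquad\square$$

### The square root is necessary

Fix $\tau=\frac12$, $\varepsilon$ and $\delta<\frac12$. On the $n-1$ instances whose biases jump from $a$ to $b$, an algorithm making at most $T$ flips gives a feedback code for the binary symmetric channel. The code has length $T$, $n-1$ messages and error probability at most $\delta$.

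Feedback is known not to improve the second-order coding rate of this channel ([PPV11]; see also [WSA19, Theorem 3]). That is, for large $T$ such codes satisfy $\ln(n-1)\le CT-c\sqrt T$, where $c=c(\varepsilon,\delta)>0$. So the exponent $1/2$ of $\log n$ in Theorem 1 cannot be lowered.
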